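\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ir}{\mathrm{ir}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\pn}{\mathrm{pn}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\dst}{\mathrm{dst}}
\newcommand{\via}{\mathrm{via}}
\newcommand{\Oh}{\mathcal{O}}

\title{Breaking the $c^n$-Barrier for \textsc{Irredundance}:\\
The Lower Irredundance Number in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lower irredundance number $\ir(G)$ is the least size of a maximal irredundant set of a graph~$G$. Since 2009 it has been known that $\ir(G)$ can be computed slightly faster than by trying all subsets of the $n$ vertices, in time $\Oh^*(1.99914^n)$. We show that subexponential time suffices. A deterministic algorithm counts the maximal irredundant sets of every size in time $2^{\Oh(n/\log\log\log n)}$ and polynomial space. It follows that $\ir(G)\le n-k$ and $\ir(G)=n-k$ can be decided in time $2^{o(k)}+n^{\Oh(1)}$. Our main tool extends the interpolation method behind the recent refutation of the Exponential Time Hypothesis to systems whose constraints read far more bits than it takes to write down a solution. The proof is self-contained and uses no unproved hypothesis.
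\end{abstract}

\section{Introduction}

Let $G$ be a graph with a set $V$ of $n$ vertices, and write $N[v]$ and $N[S]$ for closed neighborhoods. For $v\in S\subseteq V$, the \emph{private neighbors} of $v$ form the set
\[
 \pn(v,S)=\{\,u\in V : N[u]\cap S=\{v\}\,\}.
\]
The set $S$ is \emph{irredundant} if each of its members has a private neighbor. The smallest and the largest size of an inclusion-maximal irredundant set are the \emph{lower} and the \emph{upper irredundance number}, $\ir(G)$ and $\IR(G)$.

Irredundance is the property that makes a dominating set minimal~\cite{CHM}. The two numbers are the ends of the \emph{domination chain}
\[
 \ir(G)\le\gamma(G)\le i(G)\le\alpha(G)\le\Gamma(G)\le\IR(G),
\]
whose inner members are the extreme sizes of minimal dominating sets and of maximal independent sets; see~\cite{HHS}.

For a long time, nothing better than enumerating all $2^n$ subsets was known for either end of the chain. Brankovic et al.~\cite{BFK} broke this barrier by means of parameterized algorithms. They compute $\IR(G)$ in time $\Oh^*(1.96^n)$ and $\ir(G)$ in time $\Oh^*(1.99914^n)$.\footnote{The notation $\Oh^*$ suppresses polynomial factors. All logarithms are binary.} Cygan, Pilipczuk and Wojtaszczyk~\cite{CPW} independently obtained bases below~$2$, and the two approaches were published together in~\cite{Two}. We know of no better published bound for $\ir(G)$.

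Until recently, a base larger than~$1$ seemed unavoidable because of the Exponential Time Hypothesis (ETH)~\cite{IPZ}. In October 2026, two preprints gave $2^{o(n)}$-time algorithms for 3-SAT~\cite{OpenAI,Claude}. Subexponential algorithms for $\alpha(G)$ and $\gamma(G)$ follow~\cite{KPSXZ}. In the general form proved by Gaspers~\cite{Gaspers}, one can count the solutions of a system of constraints in time $2^{\Oh(L/\sqrt{\log(2+L/B)})}$, if the constraints read $L$ bits in total and at most $B$ bits each.

The difficulty with $\ir(G)$ is maximality. Every vertex $w$ that could be added to $S$ must be blocked by some $v\in S$ with $\pn(v,S)\subseteq N[w]$. This is a covering condition in which the covering sets depend on the solution and can have any size. The published subexponential algorithms for \textsc{Set Cover} on $n$ elements~\cite{KKN,CMZ} stop at sets of size $o(\log n)$. Moreover, writing down which $v$ blocks which $w$ takes up to $n\log n$ bits, and the bound of~\cite{Gaspers} is subexponential in $n$ only for $L=o(n\sqrt{\log n})$.

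\paragraph{Our contribution.}
Our main result is that the maximal irredundant sets of every size can be counted in time $2^{\Oh(n/\log\log\log n)}$ and polynomial space (Theorem~\ref{thm:main}). In particular, $\ir(G)$ can be computed in time $\Oh(c^n)$ for every $c>1$. The result is asymptotic; the algorithm is not meant to be practical.

Secondly, we prove a general counting theorem (Theorem~\ref{thm:network}). Suppose that $K$ senders, each with an $s$-bit state, send $L$ bits in total to $K$ receivers, with balanced loads, and that each receiver applies an arbitrary test. We count the accepted states in time $2^{\mu}$, up to polynomial factors, where
\[
 \mu=\Oh\Bigl(\frac{Ks}{(\log K)^{1/14}}+\frac{L}{2^{(\log K)^{1/7}/4}}\Bigr).
\]
The theorem of~\cite{Gaspers} gives the exponent $\Oh(L/\sqrt{\log K})$ here. So when a solution has a short description, the saving on $L$ grows from $\sqrt{\log K}$ to more than any power of $\log K$.

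Finally, we obtain subexponential parameterized algorithms for the problems \textsc{Co-MinMaxIR} and \textsc{exact Co-MinMaxIR} of~\cite{BFK} (Corollary~\ref{cor:param}). The bound given there for the second problem is $\Oh^*(3.841^k)$.

The counting theorem builds on the interpolation method of~\cite{OpenAI}, as described in~\cite[Section~2.3]{CMZ}. That method deforms the inputs of the constraints along a curve, fixes a few linear measurements, and recovers the answer from short Taylor expansions at many points. What we add is the use of \emph{thick} separators. We enumerate the states of the senders inside a separator, at a cost that does not depend on the length of their messages, and in return far fewer Taylor terms are needed. Other borrowed ideas are credited where they occur. No result of~\cite{OpenAI,Claude} is assumed. The proofs of two lemmas are in the appendix.

\section{Preliminaries and Sparse Labelings}

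Following~\cite{BFK}, we call the members of $S$ \emph{kings}. The algorithms of~\cite{BFK} record one private neighbor for each king. We have to keep all of them, because of the following known criterion; see~\cite{CGHM}.

\begin{lemma}\label{lem:maximal}
An irredundant set $S$ is maximal if and only if, for every $w\in V$ with $N[w]\not\subseteq N[S]$, some $v\in S$ satisfies $\pn(v,S)\subseteq N[w]$.
\end{lemma}

\begin{proof}
Subsets of irredundant sets are irredundant, so $S$ is maximal if and only if no single vertex can be added. For $w\notin S$ and $v\in S$ we have $\pn(w,S\cup\{w\})=N[w]\setminus N[S]$ and $\pn(v,S\cup\{w\})=\pn(v,S)\setminus N[w]$. For $w\in S$ we have $N[w]\subseteq N[S]$, so nothing is required.
\end{proof}

Our first step limits the number of kings to which a vertex can belong as a private neighbor.

\begin{definition}
A \emph{labeling} is a triple $(A,U,H)$ of subsets of $V$ with $A\cap U=\emptyset$. Their members are called \emph{appointed}, \emph{undecided} and \emph{shared}. A set $S$ \emph{respects} the labeling if $A\subseteq S\subseteq A\cup U$ and $|N[u]\cap S|\ge2$ for all $u\in H$. The \emph{estate} of a vertex $v\in A\cup U$ is
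\[
 B_v=\{\,u\in N[v]\setminus H : N[u]\cap A\subseteq\{v\}\,\}.
\]
The labeling is \emph{$\Delta$-sparse} if every vertex lies in at most $\Delta$ estates and $|B_v|\le\sqrt n$ for all $v\in U$.
\end{definition}

Two facts are immediate. If $S$ respects the labeling, then $\pn(v,S)\subseteq B_v$ for every $v\in S$. The estates of distinct appointed vertices are disjoint.

\begin{lemma}\label{lem:sparse}
For every integer $\Delta\ge1$ there is a list of at most $(3\Delta)^{2n/\Delta}\,2^{\Delta\sqrt n}$ labelings, all $\Delta$-sparse, such that every $S\subseteq V$ respects exactly one of them. The list can be generated in polynomial space with polynomial delay.
\end{lemma}

The proof, given in the appendix, is a branching argument in the tradition of graph containers~\cite{KW} and of the sparsification lemma~\cite{IPZ}.

\section{An Algorithm For Counting With Long Messages}

Throughout this section, $m\ge4$ is an integer and
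\[
 h=m^{14},\qquad K=2^h,\qquad Q=\mathbb F_2^h,\qquad \eta=2\exp(-m^2/4)<1 .
\]
We write $\dist$ for the Hamming distance on $Q$. All constants hidden in $\Oh(\cdot)$ are absolute.

\begin{definition}
A \emph{network} has one \emph{sender} and one \emph{receiver} at every point of $Q$, and $L=K^2\lambda$ \emph{wires} for some integer $\lambda\ge1$. A wire $e$ leads from a sender $\src(e)$ to a receiver $\dst(e)$. Every sender and every receiver is incident with exactly $K\lambda$ wires.

Sender $i$ has a \emph{state} $x_i\in\{0,1\}^s$. The state determines an integer weight $\omega_i(x_i)$ and a bit $y_e$ for each wire $e$ that leaves $i$. Receiver $j$ has a test $g_j$, which is a $\{0,1\}$-valued function of the bits on the wires that enter $j$. The \emph{value} of the network is
\[
 Z=\sum_{x}\ \prod_{i\in Q}\omega_i(x_i)\prod_{j\in Q}g_j(y),
\]
where $x$ ranges over all tuples of states and $y=y(x)\in\{0,1\}^L$.
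\end{definition}

Weights, bits and tests are given by subroutines. In this section, ``polynomial'' means polynomial in $L$, $s$ and the running time of these subroutines.

The wires may join arbitrary points. Nevertheless, the bit on a wire can be recovered from wires that start close to its receiver, once a few linear measurements $Fy$ are known.

\begin{lemma}\label{lem:local}
One can compute in polynomial time rational matrices $M$, $X$ and $F$ such that $M+XF$ is the identity matrix indexed by the wires, and
\begin{enumerate}
\item[(a)] $M_{e,e'}=0$ unless $\dist(\dst(e),\src(e'))\le 2m^8$;
\item[(b)] $F$ has at most $2\eta L$ rows, and each row has $K$ entries $\pm1$ and is zero otherwise.
\end{enumerate}
\end{lemma}

This is a non-rigidity statement of the kind used in~\cite{AW,OpenAI}, and we prove it in the appendix.

Next we cut the cube along thick Hamming spheres. Say that a center $c\in Q$ \emph{splits} two points $i,j\in Q$ if $|\dist(c,i)-\dist(c,j)|>m^5$.

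\begin{lemma}\label{lem:walls}
\begin{enumerate}
\item[(a)] Two points at distance at most $2m^8$ are split by at most $\eta K$ centers.
\item[(b)] For each $c\in Q$ one can compute in polynomial time a partition of $Q$ into at most $h$ \emph{cells} of size at most $K/m$, and a \emph{wall} $W\subseteq Q$ of size at most $2K/m$, with the following property. If $i$ and $j$ lie in different cells and $i\notin W$, then $c$ splits $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a uniformly random $c$, the difference $\dist(c,i)-\dist(c,j)$ is a sum of $\dist(i,j)\le2m^8$ independent uniform signs. By Hoeffding's inequality, its absolute value exceeds $m^5$ with probability at most $2\exp(-m^{10}/(4m^8))=\eta$.

(b) We use shifting, as in~\cite{Baker}. Let band number $b$ consist of the points $i$ with $\lfloor\dist(c,i)/m^5\rfloor=b$. There are at most $m^9+1\le h$ nonempty bands. Each has at most $m^5\binom{h}{\lfloor h/2\rfloor}\le m^5K/\sqrt h=K/m^2$ points.

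For an offset $b_0\in\{0,\dots,m-1\}$, form a cell from the $m$ bands $b,\dots,b+m-1$ whenever $b\equiv b_0\pmod m$, and discard empty cells. Let $W$ be the union of the bands with number congruent to $b_0$ or $b_0-1$. Each band lies in $W$ for exactly two offsets, so some offset gives $|W|\le2K/m$. If $i\notin W$ and $j$ lies in another cell, their band numbers differ by at least two. Hence $c$ splits them.
\end{proof}

A single center may still split many of the pairs that $M$ connects. Interpolation lets us use all centers together. Number the centers by distinct integers $t_c\in\{1,\dots,K\}$, let $T$ be an indeterminate, and put
\[
 M(T)_{e,e'}=M_{e,e'}\prod_{c\text{ splits }\dst(e),\,\src(e')}\Bigl(1-\frac{T}{t_c}\Bigr),
 \qquad z=M(T)\,y+XFy .
\]
By Lemmas~\ref{lem:local}(a) and~\ref{lem:walls}(a), each entry of $z$ has degree at most $\eta K$ in $T$. At $T=0$ we have $z=y$. Let
\begin{equation}\label{eq:ext}
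 \tilde g_j(z)=\sum_{a\in\{0,1\}^{\dst^{-1}(j)}} g_j(a)\prod_{e\in\dst^{-1}(j)}\bigl(a_ez_e+(1-a_e)(1-z_e)\bigr)
\end{equation}
be the multilinear extension of $g_j$, and define
\[
 \Phi(T)=\sum_x\ \prod_{i\in Q}\omega_i(x_i)\prod_{j\in Q}\tilde g_j(z).
\]
Every wire enters exactly one receiver, so $\prod_j\tilde g_j$ is multilinear in the $L$ entries of $z$. Therefore
\begin{equation}\label{eq:phi}
 \Phi(0)=Z\qquad\text{and}\qquad\deg\Phi\le\eta KL .
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $q=\lfloor\eta L\rfloor$ and $c\in Q$. The residue of $\Phi$ modulo $(T-t_c)^{q+1}$ can be computed in polynomial space and in time $\Oh^*\bigl(2^{3Ks/m+\Oh(2^{-m^2/4}L)}\bigr)$.
\end{lemma}

\begin{proof}
Take the wall $W$ and the cells that Lemma~\ref{lem:walls}(b) gives for $c$. For a cell $C$, let $C^\circ=C\setminus W$. For $Y\subseteq Q$, let $y^Y$ be obtained from $y$ by setting to zero all wires that do not start in $Y$. Then $y=y^W+\sum_Cy^{C^\circ}$.

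\emph{Cases.} Split the sum that defines $\Phi$ according to the states of the senders in $W$ and the vectors $\sigma_C=Fy^{C^\circ}$ for all cells $C$. By Lemma~\ref{lem:local}(b), the entries of $\sigma_C$ are integers between $-K$ and $K$. So the number of cases is at most
\begin{equation}\label{eq:cases}
 2^{2Ks/m}\,(2K+1)^{2\eta Lh}.
\end{equation}
Fix a case. Within it, $Fy$ equals the known vector $\sigma=Fy^W+\sum_C\sigma_C$. For a wire $e$ with $\dst(e)$ in the cell $C$, write
\[
 z_e=\alpha_e+\sum_{C'\ne C}\beta_{e,C'},\qquad
 \alpha_e=\bigl(M(T)(y^W+y^{C^\circ})+X\sigma\bigr)_e,\qquad
 \beta_{e,C'}=\bigl(M(T)\,y^{(C')^\circ}\bigr)_e .
\]
Apart from the fixed data, $\alpha_e$ depends only on the states in $C^\circ$, and $\beta_{e,C'}$ depends only on the states in $(C')^\circ$. By Lemma~\ref{lem:walls}(b), the center $c$ splits $\dst(e)$ from every point of $(C')^\circ$. Hence $T-t_c$ divides $\beta_{e,C'}$.

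\emph{Expansion.} For a set $I$ of wires, let $I_j=I\cap\dst^{-1}(j)$, and let $\partial_{I_j}$ denote differentiation once with respect to each variable in $I_j$. Multilinearity gives
\[
 \prod_j\tilde g_j(z)=\sum_{(I,\kappa)}\ \prod_j(\partial_{I_j}\tilde g_j)(\alpha)\prod_{e\in I}\beta_{e,\kappa(e)} .
\]
Here $I$ ranges over all sets of wires, and $\kappa$ assigns to each $e\in I$ a cell that does not contain $\dst(e)$. The terms with $|I|>q$ vanish modulo $(T-t_c)^{q+1}$. The number of remaining pairs $(I,\kappa)$ is at most
\begin{equation}\label{eq:terms}
 \sum_{p\le\eta L}\binom Lp h^p\le(3h/\eta)^{\eta L}.
\end{equation}

\emph{Factorization.} For a fixed case and a fixed pair $(I,\kappa)$, the sum over the states outside the wall equals
\[
 \prod_{i\in W}\omega_i(x_i)\cdot\prod_{C}\Biggl(\ \sum_{\substack{(x_i)_{i\in C^\circ}\\ Fy^{C^\circ}=\sigma_C}}\ \prod_{i\in C^\circ}\omega_i(x_i)\ \prod_{j\in C}(\partial_{I_j}\tilde g_j)(\alpha)\prod_{\substack{e\in I\\ \kappa(e)=C}}\beta_{e,C}\Biggr),
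\]
because everything inside the parentheses for $C$ depends only on the states in $C^\circ$. We evaluate each inner sum by brute force. It has at most $2^{Ks/m}$ terms. By~\eqref{eq:ext}, each derivative can be evaluated with $\Oh^*(2^{K\lambda})=\Oh^*(2^{L/K})$ operations.

\emph{Cost.} Multiplying these two bounds by~\eqref{eq:cases} and~\eqref{eq:terms} gives the exponent $3Ks/m+\Oh(h^2\eta L)+L/K$. Both $h^2\eta=2m^{28}\exp(-m^2/4)$ and $1/K$ are $\Oh(2^{-m^2/4})$. If $\nu$ is a common denominator of all coefficients in $M(T)$ and $X$, then $\nu^L$ is a common denominator of all terms. Thus all numbers have polynomial length. The computation consists of nested loops and needs only polynomial space.
\end{proof}

\begin{theorem}\label{thm:network}
The value of a network can be computed deterministically in polynomial space and in time
\[
 \Oh^*\bigl(2^{3Ks/m+\Oh(2^{-m^2/4}L)}\bigr).
\]
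\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:taylor} to all $K$ centers. The moduli $(T-t_c)^{q+1}$ are pairwise coprime. By~\eqref{eq:phi}, their product has degree $K(q+1)>\deg\Phi$. The Chinese remainder theorem therefore recovers $\Phi$ in polynomial time, and we output $\Phi(0)$.
\end{proof}

\section{Messages Tailored To Irredundance}

A king may have something to say to every vertex of the graph, which is too much even for Theorem~\ref{thm:network}. However, a vertex only needs to know whether \emph{some} king has said it. We first show that disjunctions of this kind can be delivered with few wires.

\begin{definition}
Let $m\ge4$ and $K=2^{m^{14}}\le\sqrt n$. A \emph{flag system} consists of $K$ senders, with states $x_i\in\{0,1\}^s$ and integer weights $\omega_i(x_i)$, and of $n$ vertices, each of which owns at most $f$ \emph{flags}. In state $x_i$, sender $i$ \emph{raises} an arbitrary set $R_i(x_i)$ of flags. Each vertex has a test that depends only on which of its own flags lie in $\bigcup_iR_i(x_i)$. The \emph{value} of the system is the sum of $\prod_i\omega_i(x_i)$ over all $x$ that pass every test.
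\end{definition}

Again, the weights, the sets $R_i(x_i)$ and the tests are computed by subroutines whose running time counts as polynomial.

\begin{lemma}\label{lem:flags}
The value of a flag system can be computed in polynomial space and in time $\Oh^*(2^{\mu})$, where
\[
 \mu=\frac{4Ks}{m}+\Oh\Bigl(\bigl(K^3+2^{-m^2/5}nf\bigr)\log(nf)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=mnf/K$. We partition the tuples $x$ into classes, each defined by a separate condition on every $x_i$. To restrict the sum to such a class, we give weight zero to the states that violate their condition.

\emph{Removing repeated flags.} Given $x$, scan the senders in a fixed order, starting with $Y=\emptyset$. If $|R_i(x_i)\setminus Y|>\Lambda$, call $i$ \emph{heavy} and add $R_i(x_i)$ to $Y$. There are at most $nf$ flags, so at most $K/m$ senders are heavy. Branch over the set of heavy senders and their states, in at most $2^K2^{Ks/m}$ ways.

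A branch determines the set $Y_i$ that $Y$ equals when $i$ is scanned. A tuple belongs to the branch exactly if the heavy senders have the prescribed states and the inequality $|R_i(x_i)\setminus Y_i|>\Lambda$ holds for precisely the heavy senders. These are separate conditions on the $x_i$. Let $Y$ now denote the final set, which is constant on the branch, and let $R_i'=R_i(x_i)\setminus Y$. Then $|R_i'|\le\Lambda$ for all $i$, and the set of raised flags is $Y\cup\bigcup_iR_i'$.

\emph{Fixing the message lengths.} Divide the vertices into $K^2$ fixed groups of at most $2n/K^2$ vertices each. Branch over the numbers $n_{i,g}$ of flags in $R_i'$ that are owned by group $g$. There are at most $(nf+1)^{K^3}$ choices, and each again imposes separate conditions on the $x_i$. We keep only the choices in which $\sum_gn_{i,g}\le\Lambda$ and $n_{i,g}\le2nf/K^2$, since no others occur.

The \emph{load} of a group $g$ is $\sum_in_{i,g}\le2nf/K\le\Lambda$, and the total load is at most $K\Lambda$. Assign the groups one by one to the currently least loaded of $K$ receivers. Each receiver ends up with load at most $2\Lambda$.

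\emph{The network.} Sender $i$ sends its $n_{i,g}$ flags for group $g$, in sorted order, to the receiver of $g$. It uses $b=\lceil\log(nf)\rceil$ wires per flag. Since $Y$ is known, a receiver can evaluate the tests of all its vertices. It accepts if all are passed, and it rejects malformed messages. Let $\lambda=\lceil2\Lambda b/K\rceil$, and add wires that always carry~$0$ until every sender and every receiver has exactly $K\lambda$ wires. The value of this network is the contribution of the class, and
\[
 L=K^2\lambda\le2K\Lambda b+K^2=\Oh\bigl(mnf\log(nf)\bigr).
\]
Apply Theorem~\ref{thm:network} to every class and add the results. The bound follows because $m2^{-m^2/4}=\Oh(2^{-m^2/5})$.
\end{proof}

We now turn a sparse labeling into flag systems. A king with a small estate can be handled by a single sender. A large estate has to be spread over many senders, which costs one more flag at every vertex. We choose a scale at which there are few large estates and the estates in between can be handled by brute force.

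Assume that $n$ is sufficiently large, and set
\[
 \Delta=\lceil\log\log n\rceil,\qquad m_t=\Delta^{8^t},\qquad K_t=2^{m_t^{14}}\qquad(t=0,1,2,\dots).
\]
Let $J$ be the largest $t$ with $K_t\le n^{1/4}$. This inequality says that $14\cdot8^t\log\Delta\le\log\log n-2$, so
\begin{equation}\label{eq:J}
 J=\bigl(\tfrac13-o(1)\bigr)\log\log\log n .
\end{equation}

Fix a $\Delta$-sparse labeling $(A,U,H)$. For $t\in\{1,\dots,J\}$, call a vertex $v\in A\cup U$ and its estate
\[
 \text{\emph{small} if }|B_v|\le\frac n{K_t},\qquad
 \text{\emph{medium} if }\frac n{K_t}<|B_v|\le\frac n{K_{t-1}},\qquad
 \text{\emph{large} if }|B_v|>\frac n{K_{t-1}} .
\]
Since $n/K_t>\sqrt n$, all medium and large vertices are appointed, and so their estates are disjoint. An estate is medium for at most one $t$. Hence we can fix $t$ such that
\begin{equation}\label{eq:scale}
 \text{the medium estates have total size at most } n/J.
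\end{equation}
Disjointness also shows that there are fewer than $K_{t-1}$ large vertices.

The unknowns of our flag system are a set $P_v\subseteq B_v$ for every $v\in A\cup U$, and a set $D\subseteq V$. They are meant to be the sets of private neighbors and the set of undominated vertices, and they describe the set
\[
 S=\{\,v\in A\cup U:P_v\ne\emptyset\,\}.
\]
We branch over the sets $P_v$ for all medium $v$. The remaining bits are divided into \emph{pieces}. For a small $v$, all $|B_v|$ bits of $P_v$ form one piece. Every bit of $P_v$ for a large $v$ is a piece by itself, and so is every bit of $D$.

Put $m=m_t$ and $K=K_t$. There are at most $(\Delta+1)n$ bits, and no piece has more than $n/K$. Giving each piece in turn to the least loaded of $K$ senders, we obtain states with
\begin{equation}\label{eq:s}
 s\le(\Delta+2)n/K
\end{equation}
bits. Shorter states are padded, and a state with a nonzero padding bit has weight zero. Otherwise its weight is $2^{(n+1)p}$, where $p$ is the number of vertices $v\in U$ with $P_v\ne\emptyset$ whose piece belongs to this sender. All vertices of $U$ are small, so the product of the weights is $2^{(n+1)|S\cap U|}$.

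Give the vertices distinct names of $\lceil\log n\rceil$ bits. Table~\ref{tab:flags} lists the flags of a vertex $w$. Each condition in the table is a disjunction of conditions that involve either a single piece or only the fixed medium sets. A sender raises the flag if one of its pieces satisfies its condition. Flags due to the medium sets are raised by the first sender in every state. Each vertex has at most
\begin{equation}\label{eq:f}
 2\lceil\log n\rceil+\Delta+4+K_{t-1}\le f:=2K_{t-1}
\end{equation}
flags, because $K_{t-1}\ge K_0\ge\log^2n$.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|}
\hline
Flag of $w$ & Raised if and only if\\
\hline
$\mathsf{name}(\ell,a)$, for $\ell\le\lceil\log n\rceil$, $a\in\{0,1\}$ & some $v\in N[w]\cap S$ has $\ell$th bit $a$\\
$\mathsf{king}$ & $w\in S$\\
$\mathsf{private}(v)$, for $v$ with $w\in B_v$ & $w\in P_v$\\
$\mathsf{undominated}$ & $w\in D$\\
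$\mathsf{addable}$ & $N[w]\cap D\ne\emptyset$\\
$\mathsf{blocked}$ & $\emptyset\ne P_v\subseteq N[w]$ for some small or medium $v$\\
$\mathsf{spares}(v)$, for large $v$ & $P_v\setminus N[w]\ne\emptyset$\\
\hline
\end{tabular}
\caption{The flags owned by a vertex $w$.}\label{tab:flags}
\end{table}

The $\mathsf{name}$ flags tell $w$ whether $N[w]\cap S$ has no element, one element, or at least two. In the first case none of them is raised. In the last case both flags are raised for some $\ell$. In the remaining case they spell the name of the single element. So $w$ can carry out the following test.
\begin{enumerate}
\item[(T1)] If $w\in A$, then $\mathsf{king}$ is raised. If $w\in H$, then $|N[w]\cap S|\ge2$.
\item[(T2)] For each $v$ with $w\in B_v$, the flag $\mathsf{private}(v)$ is raised if and only if $N[w]\cap S=\{v\}$.
\item[(T3)] The flag $\mathsf{undominated}$ is raised if and only if $N[w]\cap S=\emptyset$.
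\item[(T4)] If $\mathsf{addable}$ is raised, then $\mathsf{blocked}$ is raised or some flag $\mathsf{spares}(v)$ is not raised.
\end{enumerate}

\begin{lemma}\label{lem:bijection}
The map $((P_v)_v,D)\mapsto S$ is a bijection from the choices that pass all tests to the maximal irredundant sets that respect $(A,U,H)$.
\end{lemma}

\begin{proof}
Suppose that all tests are passed. By (T1), $S$ respects the labeling, so $\pn(v,S)\subseteq B_v$ for $v\in S$. Then (T2) gives $\pn(v,S)=P_v\ne\emptyset$ for $v\in S$, and $S$ is irredundant. By (T3), $D=V\setminus N[S]$. As $P_v=\emptyset$ for $v\notin S$, the choice is determined by $S$. Every large vertex lies in $A\subseteq S$. Hence (T4) says that if $N[w]\not\subseteq N[S]$, then $\pn(v,S)\subseteq N[w]$ for some $v\in S$. By Lemma~\ref{lem:maximal}, $S$ is maximal.

Conversely, let $S$ be a maximal irredundant set that respects the labeling. Put $P_v=\pn(v,S)\subseteq B_v$ for $v\in S$, put $P_v=\emptyset$ for all other $v$, and put $D=V\setminus N[S]$. This choice describes $S$, because $S$ is irredundant. It passes (T1)--(T3) by construction and (T4) by Lemma~\ref{lem:maximal}.
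\end{proof}

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm} \textsc{Count-Irredundant}$(G)$\\[4pt]
1: $Z:=0$.\\
2: \textbf{for} each $\Delta$-sparse labeling $(A,U,H)$ listed by Lemma~\ref{lem:sparse} \textbf{do}\\
3: \hspace*{1.5em}choose $t\in\{1,\dots,J\}$ satisfying~\eqref{eq:scale};\\
4: \hspace*{1.5em}\textbf{for} each choice of $P_v\subseteq B_v$ for all medium $v$ \textbf{do}\\
5: \hspace*{3em}compute the value $Z'$ of the flag system by Lemma~\ref{lem:flags};\\
6: \hspace*{3em}$Z:=Z+2^{(n+1)|A|}\,Z'$.\\
7: \textbf{return} the digits of $Z$ in base $2^{n+1}$.
\end{minipage}}
\caption{Counting the maximal irredundant sets by size.}\label{fig:algo}
\end{figure}

\begin{theorem}\label{thm:main}
The number of maximal irredundant sets of each size in an $n$-vertex graph $G$ can be computed deterministically in time $2^{\Oh(n/\log\log\log n)}$ and polynomial space. In particular, $\ir(G)$ can be computed within these bounds.
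\end{theorem}

\begin{proof}
For bounded $n$ use brute force. Otherwise run the algorithm in Figure~\ref{fig:algo}. By Lemmas~\ref{lem:sparse} and~\ref{lem:bijection}, the final value of $Z$ is the sum of $2^{(n+1)|S|}$ over all maximal irredundant sets $S$. There are at most $2^n$ such sets, so the digits of $Z$ are the required counts.

Line~2 produces $2^{\Oh(n\log\Delta/\Delta)}$ labelings. By~\eqref{eq:scale}, Line~4 has at most $2^{n/J}$ choices for each of them. It remains to bound the three terms of the exponent $\mu$ in Line~5.
\begin{itemize}
\item By~\eqref{eq:s} and $m\ge\Delta^8$, we have $4Ks/m=\Oh(n/\Delta)$.
\item Since $K\le n^{1/4}$ and $f\le n$, we have $K^3\log(nf)=\Oh(n^{3/4}\log n)$.
\item Since $m=m_{t-1}^8$ and $m_{t-1}\ge4$, we have $m^2/5\ge3m_{t-1}^{14}=3\log K_{t-1}$. With~\eqref{eq:f}, this gives
\[
 2^{-m^2/5}nf\log(nf)\le\frac{4n\log n}{K_{t-1}^2}=\Oh\Bigl(\frac n{\log n}\Bigr).
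\]
\end{itemize}
As $\Delta\ge\log\log n$, these three terms and $n\log\Delta/\Delta$ are all $o(n/J)$. By~\eqref{eq:J}, the total time is $2^{(3+o(1))n/\log\log\log n}$. Each step uses polynomial space.
\end{proof}

Brankovic et al.~\cite{BFK} pass from parameterized algorithms to exact ones. Their kernel argument lets us go in the other direction.

\begin{corollary}\label{cor:param}
Whether $\ir(G)\le n-k$ \textup{(\textsc{Co-MinMaxIR})} and whether $\ir(G)=n-k$ \textup{(\textsc{exact Co-MinMaxIR})} can be decided in time $2^{\Oh(k/\log\log\log k)}+n^{\Oh(1)}$ and polynomial space.
\end{corollary}

\begin{proof}
An isolated vertex lies in every maximal irredundant set, so deleting it does not change $n-\ir(G)$. In a graph without isolated vertices, $\ir(G)\le\gamma(G)\le n/2$ by Ore's bound~\cite{Ore}. If more than $2k$ vertices remain, then $n-\ir(G)>k$, which answers both questions. Otherwise apply Theorem~\ref{thm:main}.
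\end{proof}

\section{Conclusions}

The lower irredundance number has no exponential barrier: every base $c>1$ can be attained, even for counting and in polynomial space. The proof rests on charging separately for the bits that describe a solution and for the bits that are read in checking it. Lemma~\ref{lem:flags} does not mention graphs and should apply to other minimum-maximal problems.

An exponent $n^{1-\varepsilon}$ is unlikely to be possible. In a split graph every maximal irredundant set is dominating (see~\cite{CCDV}), so $\ir=\gamma$ there. The standard reductions from 3-SAT through \textsc{Vertex Cover} to domination in split graphs produce a graph whose order is linear in the number of variables and clauses. Such an exponent would therefore contradict the Satisfiability Hypothesis, which has survived the refutation of ETH~\cite{SH}.

Our saving of $\log\log\log n$ is much smaller than the saving known for 3-SAT. The loss comes from the medium estates, which are too big for one sender and too many to receive a flag each. Can $\ir(G)$ be computed in time $2^{\Oh(n/\log^{\varepsilon}n)}$ for some $\varepsilon>0$? We also made no attempt to optimize Theorem~\ref{thm:network}. Does it extend to all networks with $L\le K^{1+o(1)}s$ wires?

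\section{Appendix}

\subsection*{Proof of Lemma~\ref{lem:sparse}}

Start with the labeling $(\emptyset,V,\emptyset)$, which every set respects. Apply the following rules depth first, always to the first eligible vertex in a fixed order. Use the second rule only when the first does not apply.
\begin{enumerate}
\item[(R1)] Suppose that $u\notin H$ and $|N[u]\cap U|>\Delta$. In one branch, add $u$ to $H$. In addition, for every $Y\subseteq N[u]\cap U$ with $|N[u]\cap A|+|Y|\le1$, create a \emph{deleting} branch with the labeling $(A\cup Y,\ U\setminus N[u],\ H)$.
\item[(R2)] Suppose that $v\in U$ and $|N[v]\setminus H|>\sqrt n$. Remove $v$ from $U$, and branch on whether it is added to $A$.
\end{enumerate}
Both rules partition the family of sets that respect the current labeling. For (R1), the first branch receives the sets with $|N[u]\cap S|\ge2$. The deleting branch for $Y$ receives the other sets with $S\cap N[u]\cap U=Y$. Hence every $S$ respects the labeling at exactly one leaf.

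The labeling at a leaf is $\Delta$-sparse. A vertex $u\in H$ lies in no estate. If $N[u]$ meets $A$, then $u$ lies in at most one estate. Otherwise $u\in B_v$ implies $v\in N[u]\cap U$, and there are at most $\Delta$ such $v$ because (R1) does not apply. Since (R2) does not apply, $|B_v|\le|N[v]\setminus H|\le\sqrt n$ for $v\in U$.

It remains to count the leaves. Rule (R2) shrinks $U$ and leaves $H$ unchanged, so on every path all applications of (R1) come first. Rule (R1) is applied to each vertex at most once. A deleting branch removes more than $\Delta$ vertices from $U$ and adds at most one to $A$. So a path contains at most $n/\Delta$ deleting branches, and the set $A^*$ of vertices appointed by (R1) has at most $n/\Delta$ members.

The part of the path that uses (R1) is determined by $A^*$ and the set of vertices $u$ at which a deleting branch was taken, because there $Y=A^*\cap N[u]\cap U$. This leaves at most
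\[
 \Bigl(\sum_{p\le n/\Delta}\binom np\Bigr)^2\le(3\Delta)^{2n/\Delta}
\]
possibilities. When (R1) no longer applies,
\[
 \sum_{v\in U}|N[v]\setminus H|=\sum_{u\notin H}|N[u]\cap U|\le\Delta n .
\]
Hence (R2) is applied at most $\Delta\sqrt n$ times on a path, which gives the stated number of leaves. The tree has depth at most $2n$, so the traversal needs polynomial space and has polynomial delay.\qed

\subsection*{Proof of Lemma~\ref{lem:local}}

\emph{One shift.} We interpolate parity on the middle layers of the cube, as in~\cite{ABFR,AW}. Put $r=m^8$ and fix $v\in Q$. Write $|\cdot|$ for Hamming weight, $\xi\wedge v$ for the coordinatewise product, and $\xi\cdot v$ for the inner product modulo~$2$.

Let $p$ be the polynomial of least degree with $p(a)=(-1)^a$ for all integers $a$ such that $\bigl|a-|v|/2\bigr|\le r/2$. There are at most $r+1$ such integers, so $\deg p\le r$. Thus $p(|\xi\wedge v|)$ has degree at most $r$ in the bits of $\xi$, and its Fourier expansion has the form
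\[
 p(|\xi\wedge v|)=\sum_{|u|\le r}a_u(-1)^{\xi\cdot u}
\]
with rational $a_u$. Let $\delta(\xi)=(-1)^{\xi\cdot v}-p(|\xi\wedge v|)$ and $\Xi=\{\xi\in Q:\delta(\xi)\ne0\}$. If $\xi\in\Xi$, then $|\xi\wedge v|$ differs from $|v|/2$ by more than $r/2$. Hoeffding's inequality gives
\[
 |\Xi|\le2\exp\bigl(-r^2/(2h)\bigr)K=2\exp(-m^2/2)\,K\le\eta K .
\]
For a function $\varphi\colon Q\to\mathbb Q$, let $\hat\varphi(\xi)=\sum_i(-1)^{\xi\cdot i}\varphi(i)$. The inversion formula $\varphi(j+u)=K^{-1}\sum_\xi(-1)^{\xi\cdot(j+u)}\hat\varphi(\xi)$ yields, for all $j\in Q$,
\begin{equation}\label{eq:shift}
 \varphi(j+v)=\sum_{|u|\le r}a_u\,\varphi(j+u)+\frac1K\sum_{\xi\in\Xi}(-1)^{\xi\cdot j}\,\delta(\xi)\,\hat\varphi(\xi).
\end{equation}

\emph{A uniform wiring.} Call a pair $(\pi,\rho)$ of maps from the wires to $Q$ \emph{uniform} if, for all $i,j\in Q$, exactly $\lambda$ wires $e$ have $\pi(e)=i$ and $\rho(e)=j$. For a uniform pair, the wires can be partitioned into $K\lambda$ families $(e_i)_{i\in Q}$ with $\pi(e_i)=i$ and $\rho(e_i)=i+v$, with $\lambda$ families for each $v\in Q$.

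Apply~\eqref{eq:shift} to each family, with $\varphi(i)=y_{e_i}$ and $j=\rho(e_i)$. The left side is $y_{e_i}$. The first sum on the right involves only wires $e'$ with $\dist(\rho(e_i),\pi(e'))\le r$. The second involves at most $\eta K$ linear forms per family, each a signed sum of the $K$ wires of that family. Together these identities give
\[
 \mathrm{Id}=M'+X'F',
\]
where $M'_{e,e'}=0$ unless $\dist(\rho(e),\pi(e'))\le r$, and $F'$ has at most $\eta K\cdot K\lambda=\eta L$ rows of the form required in (b).

\emph{An arbitrary wiring.} We route in two steps, as in a Clos network~\cite{Clos}. The wires form a $K\lambda$-regular bipartite multigraph. By K\H onig's theorem it is the disjoint union of $K\lambda$ perfect matchings. Assign $\lambda$ of these matchings to each point of $Q$, and let $\via(e)$ be the point assigned to the matching that contains $e$. Then both $(\src,\via)$ and $(\via,\dst)$ are uniform. Let $M_1+X_1F_1$ and $M_2+X_2F_2$ be the corresponding decompositions of the identity. Then
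\[
 \mathrm{Id}=M_2(M_1+X_1F_1)+X_2F_2=M_2M_1+\begin{pmatrix}M_2X_1&X_2\end{pmatrix}\begin{pmatrix}F_1\\F_2\end{pmatrix}.
\]
Take $M=M_2M_1$, and let $X$ and $F$ be the two block matrices. Property (b) is clear. If $M_{e,e'}\ne0$, then some wire $e''$ satisfies $\dist(\dst(e),\via(e''))\le r$ and $\dist(\via(e''),\src(e'))\le r$, which gives (a). The matchings, the polynomials $p$ and their Fourier coefficients can all be computed in time polynomial in $L$.\qed

\end{document}
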